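\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\pb}{\preceq_{\sf boundary}}
\newcommand{\lb}{\leq_{\sf boundary}}
\newcommand{\ld}{\leq_{\sf dom}}

\begin{document}

\begin{center}
\Large Hives and the boundary relation\\[.3ex]
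for invariant subspace varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
{\bf Abstract:}
The irreducible components of a variety of invariant subspaces of a nilpotent operator are indexed by Littlewood-Richardson tableaux. Kosakowska and Schmidmeier showed that a box move is sufficient for two tableaux to be in boundary relation. We give a necessary and sufficient condition, valid for all tableaux of all partition types. It is a system of congruences for polynomials, and it becomes purely combinatorial for tableaux at distance one. For horizontal strips we describe the whole boundary order by explicit moves. In general, moves of bounded size do not generate this order, even for operators with six Jordan blocks.

%====================================================================
\section{Introduction}
%====================================================================

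Let $k$ be an algebraically closed field of any characteristic. For a partition $\alpha$, whose parts we draw as columns, put $N_\alpha=\bigoplus_i k[t]/(t^{\alpha_i})$. An invariant subspace of a nilpotent operator is an embedding $(A\subset B)$ of such modules. Its {\it type} $(\alpha,\beta,\gamma)$ lists the Jordan types of $A$, $B$ and $B/A$. The Jordan types $\gamma^{(e)}$ of the modules $B/t^eA$, $e\geq0$, form a Littlewood-Richardson tableau (LR-tableau) $\Gamma$, with entry $e$ in the boxes of $\gamma^{(e)}\setminus\gamma^{(e-1)}$. By the theorem of Green and Klein \cite{klein}, every LR-tableau occurs in this way.

Let $\V_{\alpha,\gamma}^\beta\subset\Hom_k(N_\alpha,N_\beta)$ be the set of embeddings of type $(\alpha,\beta,\gamma)$. Those with tableau $\Gamma$ form a locally closed subset $\V_\Gamma$, given by rank conditions, whose closure is an irreducible component of $\V_{\alpha,\gamma}^\beta$. Following \cite{ks-box}, we write
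$$\Gamma\pb\tG\qquad\text{if}\qquad \V_{\tG}\cap\overline{\V}_\Gamma\neq\emptyset .$$
The transitive closure $\lb$ of this relation is the {\it boundary order}.

\medskip
The main theorem of Kosakowska and Schmidmeier \cite{ks-box} states that $\Gamma\pb\tG$ holds if $\tG$ arises from $\Gamma$ by an increasing box move. Such a move is defined only if both tableaux are unions of columns with consecutive entries. A necessary condition is the {\it dominance} relation $\Gamma\ld\tG$, which says that each $\gamma^{(e)}$ dominates $\widetilde\gamma^{(e)}$. The orders $\lb$ and $\ld$ agree if the parts of $\alpha$ are at most two, and if $\beta\setminus\gamma$ is both a horizontal and a vertical strip \cite{ks-box,ks-boundary,kst}; see \cite{kk} for further combinatorics in the second case. In general the two orders differ, and $\pb$ is not transitive \cite{ks-boundary}.

The aim of this paper is a condition which is both necessary and sufficient, without any hypothesis on the type or on the tableaux.

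\medskip
Choose $n\geq2$ such that $\beta$ has at most $n$ parts, and fill up all partitions with zeros to length $n$. Let $\triangle_n=\{(i,j,l)\in\mathbb N_0^3: i+j+l=n\}$. A vertex in $\triangle_n$ is {\it interior} if its coordinates are positive, and a {\it border vertex} otherwise. With $\ve_1,\ve_2,\ve_3$ the unit vectors, we draw an arrow
$$v\to u\qquad\text{if}\qquad u-v\in\{\ve_1-\ve_2,\ \ve_2-\ve_3,\ \ve_3-\ve_1\}.$$
The {\it hive of} $\Gamma$ is the following function on $\triangle_n$:
\begin{equation}\label{eq-hive}
H_\Gamma(i,j,l)=\max_{e\geq0}\big(\gamma^{(e)}_{i+1}+\cdots+\gamma^{(e)}_n-ej\big).
\end{equation}
For two tableaux $\Gamma,\tG$ of the same type put
$$d_v=H_{\tG}(v)-H_\Gamma(v),\qquad
\theta_v=\sum_{v\to u}H_\Gamma(u)-\sum_{u\to v}H_\Gamma(u),$$
the latter for interior $v$. We will see that $d$ vanishes on the border, and that $d\geq0$ means $\Gamma\ld\tG$. We call $\max_v|d_v|$ the {\it distance} of the two tableaux.

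A monic polynomial in $k[[s]][t]$ is {\it distinguished} if it reduces to a power of $t$ modulo $s$. Here is the main result.

\begin{thm}\label{thm-main}
Let $\Gamma,\tG$ be LR-tableaux of the same type. Then $\Gamma\pb\tG$ if and only if $d\geq0$ and there are distinguished polynomials $Q_v$ of degree $d_v$, for $v\in\triangle_n$, with the following properties.
\begin{enumerate}
\item No $Q_v$ is divisible by $t$, and $Q_u,Q_v$ are coprime whenever $u\to v$.
\item For each interior vertex $v$, the two products
$$P_v^+=t^{\max(\theta_v,0)}\prod_{v\to u}Q_u,\qquad
P_v^-=t^{\max(-\theta_v,0)}\prod_{u\to v}Q_u$$
agree up to a unit factor in $k[[s,t]]/(Q_v)$.
\end{enumerate}
\end{thm}

In particular, the relation depends only on $d$ and on the values of $\theta$ on the support of $d$. For three Jordan blocks there is just one interior vertex, and we obtain:

\begin{cor}\label{cor-three}
Suppose $\beta$ has at most three parts and $\Gamma\neq\tG$. Then $\Gamma\pb\tG$ if and only if $\Gamma\ld\tG$ and $\beta_2=\alpha_2+\gamma_2$.
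\end{cor}

\begin{ex}
The type $\alpha=\gamma=(4,2)$, $\beta=(6,4,2)$ admits three tableaux (a dot is an empty box):
$$\Gamma_1:\ \begin{smallmatrix}\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&3\\ \cdot&4\\1\\2\end{smallmatrix}
\qquad\quad
\Gamma_2:\ \begin{smallmatrix}\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&1\\ \cdot&3\\2\\4\end{smallmatrix}
\qquad\quad
\Gamma_3:\ \begin{smallmatrix}\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&1\\ \cdot&2\\3\\4\end{smallmatrix}$$
Their hives take the values $2,3,4$ at $(1,1,1)$, so they form a chain in the boundary order. Neither of the two cover relations is a box move, since $\Gamma_2$ is not a union of columns with consecutive entries. By contrast, for $\alpha=\gamma=(3,1)$ and $\beta=(4,3,1)$ the two components are disjoint; compare \cite[Section~3]{ks-boundary}.
\end{ex}

The roots of the $Q_v$ span a metric tree. This leads to {\it balanced trees}, which are defined in Section~\ref{sec-trees} by one linear equation for each root.

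\begin{thm}\label{thm-tree}
If $\Gamma\pb\tG$, then $d\geq0$ and there is a balanced tree for $(d,\theta)$. The converse holds for tableaux at distance one.
\end{thm}

Next suppose that $\beta\setminus\gamma$ is a horizontal strip, so $\beta_i\leq\gamma_i+1$ for all $i$. In Section~\ref{sec-strips} we define {\it exchange moves}, and we determine the boundary order without the assumption from \cite{ks-box,ks-boundary} that the strip is also vertical.

\begin{thm}\label{thm-strip}
If $\beta\setminus\gamma$ is a horizontal strip, then $\Gamma\lb\tG$ if and only if a sequence of exchange moves leads from $\Gamma$ to $\tG$. There are horizontal strips for which this order differs from the dominance order.
\end{thm}

One might hope for a similar list of small moves for every type. There is none.

\begin{thm}\label{thm-covers}
Among the types in which $\beta$ has at most six parts, the boundary order has cover relations of arbitrarily large distance.
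\end{thm}

For distance at least two, the test in Theorem~\ref{thm-main} is effective, but it is algebraic. We do not obtain a purely combinatorial form of it in full generality, and we do not know whether its outcome can depend on the characteristic of $k$.

\medskip
Organization of the paper:

\medskip
In Section~\ref{sec-hives} we express the tableau of an embedding by the orders of certain minors. In Section~\ref{sec-families} we factor these minors in a one-parameter family, and conversely build a family from given factors; this proves Theorem~\ref{thm-main}. Section~\ref{sec-trees} deduces Theorems~\ref{thm-tree} and~\ref{thm-covers}. In Section~\ref{sec-strips} we prove Theorem~\ref{thm-strip} by means of a torus action.

%====================================================================
\section{Hives of embeddings}\label{sec-hives}
%====================================================================

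The minors and the quiver which we use are those of Fock and Goncharov \cite{fg} for triples of flags. Kamnitzer \cite{kam}, following Speyer \cite{speyer}, attached hives to generic triples of lattices; see also \cite{aw}. The passage from flags satisfying the hive inequalities back to lattices is due to Goncharov and Shen \cite{gs}. We need these facts at special points and in all characteristics, so we include proofs.

\subsection{Minors of three matrices}

Let $X=(X_1,X_2,X_3)$ be a triple of $n\times n$-matrices over a commutative ring, and let $x_{a,p}$ be the $p$-th column of $X_a$. For $v\in\mathbb N_0^3$, let $X[v]$ consist of the first $v_1$ columns of $X_1$, the first $v_2$ of $X_2$ and the first $v_3$ of $X_3$. Put
$$\Delta_v=\det X[v]\quad(v\in\triangle_n),\qquad
\ell_\tau(y)=\det(X[\tau],y)\quad(\tau\in\triangle_{n-1}).$$
The linear form $\ell_\tau$ vanishes on $x_{a,p}$ for $p\leq\tau_a$, and has the value $\pm\Delta_{\tau+\ve_a}$ on $x_{a,\tau_a+1}$. For $\sigma\in\triangle_{n-2}$, the three-term Pl\"ucker relation reads
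\begin{equation}\label{eq-pluecker}
\Delta_{\sigma+\ve_2+\ve_3}\ell_{\sigma+\ve_1}
-\Delta_{\sigma+\ve_1+\ve_3}\ell_{\sigma+\ve_2}
+\Delta_{\sigma+\ve_1+\ve_2}\ell_{\sigma+\ve_3}=0.
\end{equation}

Fix an interior vertex $v$. For $\{a,b,c\}=\{1,2,3\}$ write $\Delta_{ab}=\Delta_{v+\ve_a-\ve_b}$, $m_a=\ell_{v-\ve_a}$ and $o_c=\ell_{v-\ve_a-\ve_b+\ve_c}$. The three relations with $\sigma=v-\ve_a-\ve_b$ are
\begin{align*}
\Delta_vo_1&=\Delta_{12}m_3-\Delta_{13}m_2,\\
\Delta_vo_2&=\Delta_{21}m_3+\Delta_{23}m_1,\\
\Delta_vo_3&=\Delta_{32}m_1-\Delta_{31}m_2.
\end{align*}
Eliminating $m_1$ and $m_2$ gives a form of the cluster exchange relation:
\begin{equation}\label{eq-exchange}
\Big(\prod_{v\to u}\Delta_u+\prod_{u\to v}\Delta_u\Big)m_3
=\Delta_v\big(\Delta_{23}\Delta_{31}o_1+\Delta_{13}\Delta_{32}o_2-\Delta_{13}\Delta_{23}o_3\big).
\end{equation}

\begin{defin}
A triple $X$ over a field is {\it normal} if $X_1$ is diagonal, $X_2$ is antidiagonal, $X_3$ is lower triangular, and all $\Delta_v$ are nonzero.
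\end{defin}

Whenever the minors are nonzero, we put $\lambda^a_\tau=\ell_\tau/\Delta_{\tau+\ve_a}$. For a normal triple and $0\leq p<n$, evaluation on the columns shows that
\begin{equation}\label{eq-rows}
\lambda^1_{(p,n-1-p,0)},\qquad\lambda^2_{(n-1-p,p,0)},\qquad\lambda^3_{(0,n-1-p,p)}
\end{equation}
are, up to sign, the $(p+1)$-st rows of $X_1^{-1}$, $X_2^{-1}$, $X_3^{-1}$, respectively.

\begin{lem}\label{lem-normal}
Given nonzero elements $\delta_v$, $v\in\triangle_n$, of a field, there is a normal triple with $\Delta_v=\delta_v$ and $X_1=\diag(\delta_{(n,0,0)},1,\ldots,1)$. The antidiagonal entries of $X_2$ and the diagonal entries of $X_3$ are, up to sign, Laurent monomials in the $\delta_v$ at border vertices.
\end{lem}

\begin{proof}
The values $\delta_{(n-j,j,0)}$ determine the entries of $X_2$ successively. For $l\geq1$, the minor $\Delta_{(i,j,l)}$ is a signed product of entries of $X_1$ and $X_2$ with the minor of $X_3$ in rows $i+1,\ldots,i+l$ and columns $1,\ldots,l$. In this minor of $X_3$, the coefficient of the entry $(i+l,l)$ is the corresponding minor for $(i,j+1,l-1)$, which is nonzero. So we can solve for the entries of $X_3$ column by column, from the diagonal downwards. The case $i=0$ gives the diagonal entries.
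\end{proof}

\subsection{Triples of lattices}

Let $\kappa$ be a field containing $k$. Put $\Oo=\kappa[[t]]$ and $K=\kappa((t))$, and let $\ord$ be the order in $t$. A triple $X\in\GL_n(K)^3$ defines lattices $L_a=X_a\Oo^n$. Let $H_X(v)$ be the least order of a determinant formed by $v_1$ vectors from $L_1$, $v_2$ from $L_2$ and $v_3$ from $L_3$.

\begin{defin}
A function $H:\triangle_n\to\mathbb Z$ is a {\it hive} if
$$H(\sigma+2\ve_a)+H(\sigma+\ve_b+\ve_c)\geq H(\sigma+\ve_a+\ve_b)+H(\sigma+\ve_a+\ve_c)$$
for all $\sigma\in\triangle_{n-2}$ and $\{a,b,c\}=\{1,2,3\}$. Equivalently, linear interpolation on the small triangles yields a convex function. (The sign is opposite to that in \cite{kt}.)
\end{defin}

If the minors are nonzero, then (\ref{eq-pluecker}) can be rewritten as
\begin{equation}\label{eq-rho}
\lambda^a_{\sigma+\ve_b}\pm\lambda^a_{\sigma+\ve_c}=\pm\rho\,\lambda^a_{\sigma+\ve_a},\qquad
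\rho=\frac{\Delta_{\sigma+2\ve_a}\Delta_{\sigma+\ve_b+\ve_c}}{\Delta_{\sigma+\ve_a+\ve_b}\Delta_{\sigma+\ve_a+\ve_c}}.
\end{equation}
The function $v\mapsto\ord\Delta_v$ is a hive exactly if all the quotients $\rho$ lie in $\Oo$.

\begin{lem}\label{lem-generic}
For $g$ in a dense open subset of $\GL_n(k)^3$, the triple $Xg=(X_ag_a)_a$ satisfies $\ord\Delta_v(Xg)=H_X(v)$ for all $v$. The function $H_X$ is a hive.
\end{lem}

\begin{proof}
By multilinearity, the minimum $H_X(v)$ is attained on columns of the $X_a$. Hence the coefficient of $t^{H_X(v)}$ in $\Delta_v(Xg)$ is a polynomial in $g$ which is nonzero at some triple of permutation matrices. This proves the first claim. Replacing $X$ by $Xg$, we get $\lambda^a_\tau(L_a)=\Oo$ for all $a$ and $\tau$. Now (\ref{eq-rho}) shows that $\rho\in\Oo$.
\end{proof}

\begin{prop}\label{prop-normal}
If $X$ is a normal triple over $K$ and $H(v)=\ord\Delta_v$ is a hive, then $H_X=H$.
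\end{prop}

\begin{proof}
We first show $\lambda^a_\tau(L_a)\subset\Oo$ by descending induction on $p=\tau_a$. For each $p$, this holds for the form listed in (\ref{eq-rows}), which is the only one if $p=n-1$. Since $\rho\in\Oo$, relation (\ref{eq-rho}) and the induction hypothesis carry it to all other $\tau$ with $\tau_a=p$. Thus
\begin{equation}\label{eq-bound}
\ord\ell_\tau(y)\geq H(\tau+\ve_b)\qquad\text{for } y\in L_b,\ b=1,2,3.
\end{equation}

Fix $v$. Multiplying the $X_a$ by powers of $t$ adds the same linear function to $H$ and to $H_X$. In this way we make $H$ constant on a small triangle with vertex $v$. By convexity, $H$ is then minimal at $v$.

For each $a$ and each $0\leq p<v_a$ choose $\tau=\tau(a,p)\in\triangle_{n-1}$ with $\tau_a=p$ and $\tau_b\geq v_b$ for $b\neq a$. We claim that $\eta(\tau)=H(\tau+\ve_b)-H(\tau+\ve_a)$ is nonnegative for $b\neq a$. We have $\eta(v-\ve_a)\geq0$ by minimality, and the hive inequalities give
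$$\eta(\sigma+\ve_a)\leq\eta(\sigma+\ve_c)\leq\eta(\sigma+\ve_b).$$
As $\tau$ is reached from $v-\ve_a$ by steps $\ve_b-\ve_a$ and $\ve_c-\ve_a$, the claim follows.

By (\ref{eq-bound}), the $n$ forms $\lambda^a_{\tau(a,p)}$ therefore map $L_1+L_2+L_3$ to $\Oo$. Let $\Lambda$ be the matrix with these rows. Then $\Lambda\cdot X[v]$ is block diagonal, with triangular blocks and diagonal entries $\pm1$. Hence $\det\Lambda=\pm\Delta_v^{-1}$, and any $n$ vectors in $L_1+L_2+L_3$ have their determinant in $\Delta_v\Oo$. This shows $H_X(v)=H(v)$.
\end{proof}

\subsection{Tableaux and hives}

\begin{lem}\label{lem-tableau}
Suppose $L_3\subset L_2\subset L_1=\Oo^n$, and let $\Gamma$ be the tableau of $(L_2/L_3\subset L_1/L_3)$. Then $H_X=H_\Gamma$, and
\begin{equation}\label{eq-inverse}
\gamma^{(e)}_{i+1}+\cdots+\gamma^{(e)}_n=\min_{0\leq j\leq n-i}\big(H_X(i,j,n-i-j)+ej\big).
\end{equation}
\end{lem}

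\begin{proof}
The matrix $(t^eX_2\,|\,X_3)$ presents a module of type $\gamma^{(e)}$. By the Smith normal form, the left side of (\ref{eq-inverse}) is the least order of a minor of size $n-i$ of this matrix. Sorting the minors by the number $j$ of columns in the first block gives the right side.

The function $\phi(j)=H_X(i,j,n-i-j)$ is convex by Lemma~\ref{lem-generic}, and it is weakly decreasing since $L_3\subset L_2$. By (\ref{eq-inverse}), each term in (\ref{eq-hive}) is at most $\phi(j)$. Equality holds for $e=\phi(j)-\phi(j+1)$ if $j<n-i$, and for $e=0$ if $j=n-i$.
\end{proof}

Every tableau arises from such lattices. Hence $H_\Gamma$ is a hive and determines $\Gamma$. By (\ref{eq-hive}) and (\ref{eq-inverse}), $\Gamma\ld\tG$ is equivalent to $d\geq0$, and the distance is the largest difference between corresponding partial sums of $\gamma^{(e)}$ and $\widetilde\gamma^{(e)}$. The border values record exactly the type:
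\begin{equation}\label{eq-border}
\begin{gathered}
H_\Gamma(i,j,0)=\sum_{p>i}\gamma_p,\qquad H_\Gamma(i,0,l)=\sum_{p>i}\beta_p,\\
H_\Gamma(0,j,l)=|\gamma|+\sum_{p>j}\alpha_p.
\end{gathered}
\end{equation}
Finally, for any $X\in\GL_n(K)^3$, Cramer's rule shows that $L_3\subset L_2\subset L_1$ is equivalent to
\begin{equation}\label{eq-nested}
H_X(n-1,1,0)\geq H_X(n,0,0),\qquad H_X(0,n-1,1)\geq H_X(0,n,0).
\end{equation}

%====================================================================
\section{One-parameter families and polynomials}\label{sec-families}
%====================================================================

In this section we prove Theorem~\ref{thm-main}. The rings $S=k[[s,t]]$ and $R=S[t^{-1}]$ are factorial. A matrix over $R$ has a {\it generic fibre} over $k((s))((t))$ and a {\it special fibre} over $R/(s)=k((t))$. By the Weierstrass preparation theorem, an element of $R$ not divisible by $s$ can be written uniquely as
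\begin{equation}\label{eq-weierstrass}
t^h\,U\,Q,\qquad U\in S^\times,\quad Q\text{ distinguished},\quad t\nmid Q.
\end{equation}
Its order is $h$ in the generic fibre and $h+\deg Q$ in the special fibre.

\subsection{From a family to polynomials}

Suppose $\Gamma\pb\tG$. Then there is a smooth irreducible curve $C$, a point $c\in C$ and a morphism $f:C\to\V_{\alpha,\gamma}^\beta$ which maps $c$ into $\V_{\tG}$ and a dense open subset into $\V_\Gamma$. Let $S_0$ be the local ring of $C\times\mathbb A^1$ at $(c,0)$, where $t$ is the coordinate on $\mathbb A^1$. A local parameter $s$ at $c$ identifies the completion of $S_0$ with $S$.

Let $X_1$ be the identity matrix and $X_3=\diag(t^{\beta_1},\ldots,t^{\beta_n})$. We view $f$ as a map $N_\alpha\otimes\Oo_{C,c}\to N_\beta\otimes\Oo_{C,c}=S_0^n/X_3S_0^n$. It is injective at $c$, so $\Cok f$ is free over $\Oo_{C,c}$. By the Auslander--Buchsbaum formula, $\Cok f$ has projective dimension at most one over $S_0$. Hence the kernel of $S_0^n\to\Cok f$ is $X_2S_0^n$ for a square matrix $X_2$, and $\det X_2$ divides $\det X_3=t^{|\beta|}$. By Lemma~\ref{lem-tableau}, the generic and the special fibre of $X$ have the hives $H_\Gamma$ and $H_{\tG}$.

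Let $Y$ be obtained by removing the curve $t=0$ from a small open neighbourhood of $(c,0)$, so that the $X_a$ are regular and invertible on $Y$. Put $G=\GL_n(k)^3$. For $u\neq v$, the minors $\Delta_u,\Delta_v$ are non-proportional irreducible polynomials in the matrix entries. So for each $y\in Y$, the equations $\Delta_u(X(y)g)=\Delta_v(X(y)g)=0$ define a subset of codimension at least two in $G$. The set of all solutions $(y,g)$ thus has dimension at most $\dim G$, and for general $g$ there are only finitely many solutions $y$.

Choose $g$ with this property for all $u\neq v$, and such that Lemma~\ref{lem-generic} applies to both fibres. Replace $X$ by $Xg$. By (\ref{eq-weierstrass}),
$$\Delta_v=t^{H_\Gamma(v)}U_vQ_v\qquad\text{with}\qquad\deg Q_v=d_v .$$
In particular $d\geq0$. The functions $t^{-H_\Gamma(v)}\Delta_v\in S_0$ are not divisible by $t$. Hence any two of them have only finitely many common zeros near $(c,0)$, and generate an ideal of finite colength in $S_0$ and in $S$. So the $Q_v$ are pairwise coprime, which gives condition (1).

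For interior $v$, evaluate (\ref{eq-exchange}) on the column $x_{1,v_1+1}$. There $m_3$ takes the value $\pm\Delta_{13}$, which is coprime to $Q_v$. Hence $Q_v$ divides $\prod_{v\to u}\Delta_u+\prod_{u\to v}\Delta_u$. This sum is a power of $t$ times $U^+P_v^++U^-P_v^-$, with $U^\pm\in S^\times$. Condition (2) follows.

\subsection{From polynomials to a family}

\begin{lem}\label{lem-solve}
Given elements $c_v$ of an abelian group for the interior vertices $v$, there are elements $U_u$, $u\in\triangle_n$, such that
$$\prod_{v\to u}U_u\cdot\prod_{u\to v}U_u^{-1}=c_v\qquad\text{for all interior }v.$$
\end{lem}

\begin{proof}
Among the six neighbours $u$ of $v$, the number $u_1-u_2$ is largest for $u=v+\ve_1-\ve_2$ only. Choose the $U_u$ in the order of increasing $u_1-u_2$, and use the equation at $v$ to define $U_{v+\ve_1-\ve_2}$.
\end{proof}

Suppose now that polynomials $Q_v$ as in Theorem~\ref{thm-main} are given. Write $P_v^-\equiv -c_vP_v^+$ modulo $Q_v$, with $c_v\in S^\times$. Take $U_u\in S^\times$ as in Lemma~\ref{lem-solve}, and put $\delta_v=t^{H_\Gamma(v)}U_vQ_v$. In the ring $R$, the $\delta_v$ at border vertices are units, the $\delta_v$ at adjacent vertices are coprime, and
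\begin{equation}\label{eq-divides}
\delta_v\quad\text{divides}\quad\prod_{v\to u}\delta_u+\prod_{u\to v}\delta_u\qquad\text{for interior }v.
\end{equation}
Let $X$ be the normal triple over the fraction field of $R$ with $\Delta_v=\delta_v$ given by Lemma~\ref{lem-normal}. Then $X_1\in\GL_n(S)$, $X_2\in\GL_n(R)$ and $\det X_3\in R^\times$.

\begin{lem}\label{lem-integral}
The matrix $X_3$ lies in $\GL_n(R)$.
\end{lem}

\begin{proof}
We show by induction on $\tau_3$ that each $\ell_\tau$ has coefficients in $R$. This is clear for $\tau_3=0$. If $\tau_3>0$, put $v=\tau+\ve_1+\ve_2-\ve_3$. Relation (\ref{eq-pluecker}) for $\sigma=\tau-\ve_3$ and the induction hypothesis show that $\Delta_v\ell_\tau$ has coefficients in $R$. If $v$ is a border vertex, we are done.

Otherwise $\ell_\tau$ is the form $o_3$ in (\ref{eq-exchange}), while $m_3,o_1,o_2$ are covered by the induction hypothesis. By (\ref{eq-divides}), the form $\Delta_{13}\Delta_{23}\ell_\tau$ has coefficients in $R$. Since $\Delta_v$ and $\Delta_{13}\Delta_{23}$ are coprime, so has $\ell_\tau$.

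The denominators in (\ref{eq-rows}) belong to border vertices. Hence $X_3^{-1}$ has entries in $R$, and its determinant is a unit.
\end{proof}

Both fibres of $X$ are now defined, and they are normal triples. By (\ref{eq-weierstrass}), the orders of their minors are $H_\Gamma$ and $H_{\tG}$. By Proposition~\ref{prop-normal}, these are the hives of the two triples of lattices. The lattices are nested by (\ref{eq-border}) and (\ref{eq-nested}), and by Lemma~\ref{lem-tableau} they define embeddings with tableaux $\Gamma$ and $\tG$.

The inclusions in the generic fibre show that $X_2$ and $X_2^{-1}X_3$ have entries in $R\cap k((s))[[t]]=S$. So the two embeddings are the fibres of
$$\mathcal A=X_2S^n/X_3S^n\ \subset\ \mathcal B=S^n/X_3S^n.$$
Each of these modules is presented by a square matrix whose determinant is a unit times a power of $t$. It is therefore finitely generated and torsion free, hence free, over $k[[s]]$.

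Both fibres of $\mathcal B$ have type $\beta$. So each power $t^i$ has the same rank on both, and every vector in the special fibre killed by $t^i$ lifts to a vector in $\mathcal B$ killed by $t^i$. Lifting the generators of the Jordan blocks gives a map $N_\beta\otimes k[[s]]\to\mathcal B$, which is an isomorphism by Nakayama's Lemma. In the same way $\mathcal A\cong N_\alpha\otimes k[[s]]$.

The inclusion is thus a $k[[s]]$-point of $\Hom_k(N_\alpha,N_\beta)$ with generic point in $\V_\Gamma$ and closed point in $\V_{\tG}$. Hence $\Gamma\pb\tG$, and Theorem~\ref{thm-main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor-three}]
Take $n=3$. The only interior vertex is $v=(1,1,1)$, and (\ref{eq-border}) gives $\theta_v=\alpha_2+\gamma_2-\beta_2$. For $d_v>0$, condition (2) says that $t^{|\theta_v|}$ is a unit modulo $Q_v$, that is, $\theta_v=0$. Condition (1) holds for $Q_v=t^{d_v}-s$.
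\end{proof}

\begin{rem}
The criterion can be decided by elimination in $2\sum_vd_v$ variables. Consider tuples $(q_v,c_v)$, where $q_v\in k[t]$ is monic of degree $d_v$ and $c_v$ is a unit of $k[t]/(q_v)$. Let $Z$ be the set of those tuples which satisfy (1) and $P_v^+=c_vP_v^-$, with $q_u$ in place of $Q_u$. By curve selection, the $Q_v$ exist if and only if the closure of $Z$ contains a tuple with $q_v=t^{d_v}$ for all $v$.
\end{rem}

%====================================================================
\section{Trees and cover relations}\label{sec-trees}
%====================================================================

\subsection{Balanced trees}

Assume $d\geq0$. Let $\Omega$ be a set with $d_v$ elements of {\it colour} $v$, for each $v$. Put $\langle v,u\rangle=1$ if $v\to u$, $\langle v,u\rangle=-1$ if $u\to v$, and $\langle v,u\rangle=0$ otherwise. For $x,y\in\Omega$, the symbols $\langle x,y\rangle$ and $\theta_x$ refer to the colours.

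\begin{defin}
A {\it tree} is a symmetric function $\nu$ on pairs of distinct elements of $\Omega\cup\{0\}$, with positive integer values, such that $\nu(x,z)\geq\min\{\nu(x,y),\nu(y,z)\}$. It is {\it balanced} for $(d,\theta)$ if
\begin{equation}\label{eq-balance}
\theta_x\,\nu(x,0)+\sum_{y\in\Omega\setminus\{x\}}\langle x,y\rangle\,\nu(x,y)=0\qquad\text{for all }x\in\Omega.
\end{equation}
\end{defin}

Here $\nu(x,y)$ is the depth at which the paths to the leaves $x$ and $y$ of a rooted tree separate. For each of the finitely many shapes of the tree, (\ref{eq-balance}) is a linear system in the edge lengths, and it does not involve the field $k$.

\begin{proof}[Proof of Theorem~\ref{thm-tree}]
Suppose $\Gamma\pb\tG$. Let $z_x$, $x\in\Omega$, be the roots of the $Q_v$ in an algebraic closure of $k((s))$, and put $z_0=0$. The $s$-adic valuations $\nu(x,y)=\val(z_x-z_y)$ are positive. By condition (1), they are finite if $y=0$ or if $\langle x,y\rangle\neq0$. A unit of $S$ has valuation zero at each $z_x$. So substituting $t=z_x$ in condition (2) gives (\ref{eq-balance}). To obtain a tree, replace the infinite values by one large number and clear denominators.

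Conversely, let all $d_v$ be $0$ or $1$, and let $\nu$ be a balanced tree. For $m\geq1$ choose elements $c_m(x)\in k$ with $c_m(0)=0$, such that $c_m(x)=c_m(y)$ holds for distinct $x,y$ exactly if $\nu(x,y)>m$. The series $z_x=\sum_mc_m(x)s^m$ satisfy $\val(z_x-z_y)=\nu(x,y)$. Put $Q_v=t-z_x$ if $x$ has colour $v$, and $Q_v=1$ if $d_v=0$. Condition (1) is clear. In $S/(t-z_x)=k[[s]]$, condition (2) is an equality of valuations, namely (\ref{eq-balance}).
\end{proof}

\begin{ex}
Let $\alpha=(3,2)$, $\beta=(4,3,3,2,1)$ and $\gamma=(3,2,2,1)$. The two tableaux $\Gamma$ and $\tG$ have the entries $2,1,3,2,1$ and $3,2,2,1,1$, read from left to right. They are not related by box moves \cite[Section~2.1]{ks-boundary}. Here $d$ is the indicator function of the path $(3,1,1)\to(2,1,2)\to(1,1,3)$, on which $\theta$ has the values $-1,0,1$. The constant tree $\nu=1$ is balanced, so $\Gamma\pb\tG$.
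\end{ex}

Let $\widetilde\theta_v=\theta_v+\sum_u\langle v,u\rangle d_u$ be the analogue of $\theta_v$ for $\tG$.

\begin{cor}\label{cor-wall}
If $\Gamma\pb\tG$ and $\Gamma\neq\tG$, then $\sum_v\widetilde\theta_vc_v=0$ for some nonzero integer vector $c$ with $0\leq c\leq d$.
\end{cor}

\begin{proof}
Take a balanced tree, and write (\ref{eq-balance}) as
$$\widetilde\theta_x\,\nu(x,0)+\sum_{y\neq x}\langle x,y\rangle\big(\nu(x,y)-\nu(x,0)\big)=0.$$
Sum over the set $\Omega_0$ of those $x$ for which $\nu(x,0)$ is minimal. The terms with $y\notin\Omega_0$ vanish, since then $\nu(x,y)=\nu(x,0)$. The terms with $y\in\Omega_0$ cancel in pairs. Let $c_v$ be the number of elements of colour $v$ in $\Omega_0$.
\end{proof}

\subsection{Covers of large distance}

\begin{lem}\label{lem-realize}
Any two integer functions $d,\theta$ on the interior vertices of $\triangle_n$ arise from two LR-tableaux of the same type, where $\beta$ has at most $n$ parts.
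\end{lem}

\begin{proof}
Extend $d$ by zero. By Lemma~\ref{lem-solve} for the group $\mathbb Z$, some function $H$ on $\triangle_n$ yields $\theta$. Adding a function of a single coordinate does not change $\theta$. Add a large multiple of $i^2+j^2+l^2$, so that $H$ and $H+d$ become hives. Then add an affine function, so that $H(n,0,0)=0$ and the inequalities (\ref{eq-nested}) hold for $H$.

Apply Lemma~\ref{lem-normal} to $\delta_v=t^{H(v)}$ and to $\delta_v=t^{H(v)+d_v}$. By Proposition~\ref{prop-normal} and Lemma~\ref{lem-tableau}, $H$ and $H+d$ are hives of tableaux. The types agree by (\ref{eq-border}).
\end{proof}

\begin{rem}
The converse in Theorem~\ref{thm-tree} fails at distance two. Let $d$ be supported on an arrow $v\to u$, with $(d_v,d_u)=(2,1)$ and $(\theta_v,\theta_u)=(-2,4)$. The tree with $\nu(x,0)=1$ and $\nu(x,y)=2$ for $x,y\in\Omega$ is balanced. But a series $Q_u-ct^2$ has order one modulo $s$, so it is not divisible by $Q_v$.
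\end{rem}

The reflections in the following proof are cluster mutations at sinks and sources.

\begin{proof}[Proof of Theorem~\ref{thm-covers}]
Let $n=6$, and label the interior vertices
$$(3,2,1),\ (3,1,2),\ (2,1,3),\ (1,2,3),\ (1,3,2),\ (2,3,1)$$
by $x=0,\ldots,5\in\mathbb Z/6$. The arrows among them are $x\to x\pm1$ for odd $x$. A {\it hexagon system} consists of integers $N_x\geq0$ and distinguished polynomials $Q_x$, not divisible by $t$, such that
$$Q_{x-1}Q_{x+1}\equiv c_xt^{N_x}\pmod{Q_x}\qquad\text{with }c_x\in S^\times.$$
Neighbouring polynomials are then coprime. So a hexagon system satisfies the conditions of Theorem~\ref{thm-main} for $d_x=\deg Q_x$ and $\theta_x=(-1)^xN_x$, with $d=0$ off the hexagon.

\smallskip
{\it Reflections.} Let $E$ be the set of even or the set of odd labels. For $x\in E$ and $y\notin E$ put
$$d'_x=d_{x-1}+d_{x+1}-d_x,\quad d_y'=d_y,\qquad
N'_x=N_x,\quad N'_y=N_{y-1}+N_{y+1}-N_y.$$
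Assume $N_x>d_{x-1}+d_{x+1}$ and $N'_y\geq0$ for all such $x,y$. The series $Q_{x-1}Q_{x+1}-c_xt^{N_x}$ is divisible by $Q_x$ but not by $t$, and has order $d_{x-1}+d_{x+1}$ modulo $s$. Hence it is a unit times $Q_xQ'_x$, where $Q_x'$ is distinguished of degree $d'_x$. Put $Q'_y=Q_y$.

Then $(Q',N')$ is a hexagon system. The condition at $x$ holds by construction. Modulo $Q_y$ and up to units, we have $Q_{y\pm1}Q'_{y\pm1}\equiv t^{N_{y\pm1}}$ and $Q_{y-1}Q_{y+1}\equiv t^{N_y}$. Since $t$ is not a zero divisor modulo $Q_y$, the condition at $y$ follows. Note that $N\mapsto N'$ is a linear automorphism, and that
\begin{equation}\label{eq-invariant}
\sum_x(-1)^xN'_xd'_x=-\sum_x(-1)^xN_xd_x.
\end{equation}

\smallskip
{\it Iteration.} Start with $Q_0=t-s$ and $N_0=0$, and with $Q_x=1$ and arbitrary $N_x>0$ for $x\neq0$. Fix $m\geq1$, and apply $m$ reflections, alternately at the odd and the even labels, beginning with the odd ones. By induction, the final degree $d_x$ is the number of integers in $[-m,m]$ congruent to $x$ modulo $6$. So $\sum d_x=2m+1$. Two entries of $d$ differ by one, hence $d$ is a primitive vector.

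Let $\Phi_jN$ be the vector of exponents after $j$ reflections. For $N=(0,1,0,1,0,1)$, its entries are $j$ and $j+1$. Hence
$$\mathcal C=\{N\in\mathbb Q^6: N_0=0,\ N_x>0\ (x\neq0),\ \Phi_jN>0\ (1\leq j\leq m)\}$$
is a non-empty open cone in the hyperplane $N_0=0$. For any sufficiently large integral multiple of a point in $\mathcal C$, all $m$ reflections are permitted. By (\ref{eq-invariant}), the final vectors $\theta$ given by the points of $\mathcal C$ fill an open cone in the hyperplane $\theta\cdot d=0$.

No integer vector $c$ with $0\leq c\leq d$ and $c\neq0,d$ is proportional to $d$. Choosing a general point of $\mathcal C$ and scaling it, we therefore obtain a hexagon system with
\begin{equation}\label{eq-large}
|\theta\cdot c|>(2m+1)^2\qquad\text{for all such }c.
\end{equation}

\smallskip
{\it The cover.} By Lemma~\ref{lem-realize} and Theorem~\ref{thm-main}, there are tableaux $\Gamma\pb\tG$ with these data. Their distance is at least $(2m+1)/6$. Suppose the relation is not a cover. Then $\Gamma\pb\Gamma'\lb\tG$ for some $\Gamma'\neq\Gamma,\tG$, and $d'=H_{\Gamma'}-H_\Gamma$ satisfies $0\leq d'\leq d$ and $d'\neq d$. Corollary~\ref{cor-wall} yields a nonzero $c$ with $0\leq c\leq d'$ and
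$$\theta\cdot c=-\sum_{v,u}\langle v,u\rangle c_vd'_u.$$
The right side has absolute value at most $(2m+1)^2$, contradicting (\ref{eq-large}).
\end{proof}

%====================================================================
\section{The boundary order for horizontal strips}\label{sec-strips}
%====================================================================

In this section $\beta\setminus\gamma$ is a horizontal strip with $m_r$ boxes in row $r$. Then $\beta$ has at least $m_r$ parts equal to $r$. Let $w$ be the number of parts of $\alpha$.

We use limits under a torus action as in \cite{bb}, and chains of invariant curves. Botta, Foster and Rim\'anyi \cite{bfr} used such curves on bow varieties to identify a geometric order on $(0,1)$-matrices with the secondary Bruhat order.

\subsection{Exchange moves}

\begin{defin}
A {\it string decomposition} of $\Gamma$ is a family of sets $C_1,\ldots,C_w$ of positive integers with $|C_j|=\alpha_j$, such that row $r$ of $\Gamma$ contains one entry $e$ for each {\it string} $C_j$ whose $e$-th smallest element is $r$.

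Let $C,D$ be two strings in such a decomposition, and let $a<b$ with $a\in C\setminus D$ and $b\in D\setminus C$. Suppose that $C$ and $D$ contain the same numbers strictly between $a$ and $b$, and that $C$ has more elements less than $a$ than $D$ has. The {\it exchange move} transfers $a$ to $D$ and $b$ to $C$. Its result is the tableau with the new strings.
\end{defin}

The strings are the sets of rows met by the orbits of a partial map in the sense of \cite{ks-box}. We will see that the result of a move is again an LR-tableau of the same type. In the example in Section~\ref{sec-trees}, one exchange move turns $\{1,2,3\},\{3,4\}$ into $\{1,3,4\},\{2,3\}$.

\medskip
Let $A=N_\alpha$. Let $\F$ be the projective variety (a Spaltenstein variety) of flags $A=A_0\supset A_1\supset\cdots\supset A_{\beta_1}=0$ with $tA_{r-1}\subset A_r$ and $\dim A_{r-1}/A_r=m_r$. Putting $A_r=f^{-1}(t^rN_\beta)$ defines a morphism $\V_{\alpha,\gamma}^\beta\to\F$. In the tableau of $f$, the number of entries at most $e$ in the first $r$ rows is
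\begin{equation}\label{eq-count}
h(e,r)=\dim A/(t^eA+A_r).
\end{equation}
So the tableau depends only on the Jordan types of the modules $A/A_r$. Let $\F_\Gamma$ be the image of $\V_\Gamma$.

\begin{lem}\label{lem-flags}
The variety $\F$ is the disjoint union of the sets $\F_\Gamma$, and $\Gamma\pb\tG$ if and only if $\F_{\tG}\cap\overline\F_\Gamma\neq\emptyset$.
\end{lem}

\begin{proof}
By continuity and curve selection, it suffices to lift each $k[[s]]$-point of $\F$ to $\V_{\alpha,\gamma}^\beta$. For each $r$, choose $m_r$ linear forms $\psi$ on $A\otimes k[[s]]$ which vanish on $A_r$ and restrict to a basis of the dual of $A_{r-1}/A_r$. As $t^rA\subset A_r$, each of them gives a $k[t]$-linear map
$$x\mapsto\sum_{i=0}^{r-1}\psi(t^ix)\,t^{r-1-i}\ \in\ N_{(r)}\otimes k[[s]].$$
Together they define a map $f$ to $N_\beta\otimes k[[s]]$, with zero components in the remaining blocks. In both fibres, $f$ maps $A_r$ into $t^rN_\beta$, and it maps no element of $A_{r-1}\setminus A_r$ into $t^rN_\beta$. So $f$ is injective and induces the given flag. Counting dimensions modulo $t^r$ shows that its cokernel has type $\gamma$.
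\end{proof}

Let $x_1,\ldots,x_w$ generate the Jordan blocks of $A$. The {\it coordinate flags} in $\F$, whose members are spanned by vectors $t^ex_j$, correspond to the families $(C_j)$ with $|C_j|=\alpha_j$ in which each $r$ occurs $m_r$ times. Namely, $t^{e-1}x_j\in A_{r-1}\setminus A_r$ if $r$ is the $e$-th smallest element of $C_j$. For such a flag,
\begin{equation}\label{eq-strings}
h(e,r)=\sum_j\min\big(e,\,|C_j\cap[1,r]|\big),
\end{equation}
so the family is a string decomposition of the tableau of the flag. In particular, an exchange move produces an LR-tableau of the given type.

\begin{prop}\label{prop-exchange}
If $\tG$ arises from $\Gamma$ by an exchange move, then $\Gamma\pb\tG$.
\end{prop}

\begin{proof}
Let $x,y$ generate the blocks belonging to $C,D$. Let $p>q$ be the numbers of elements less than $a$ in $C$ and $D$, and let $M_i$ be the submodule generated by $t^{p+i}x$ and $t^{q+i}y$. For $a\leq r<b$, let $i=i(r)$ be the number of elements of $C\cap D$ in $[a,r]$.

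Consider the coordinate flag after the move. The part of $A_r$ in the two blocks is $M_0$ for $r=a-1$, it is $M_{i+1}+k\,t^{p+i}x$ for $a\leq r<b$, and it is $M_{i(b-1)+1}$ for $r=b$. For $\mu\in k$ and $a\leq r<b$, replace this part by
$$M_{i+1}+k\,(t^{p+i}x+\mu\,t^{q+i}y).$$
Since $tM_i=M_{i+1}$, this defines a family in $\F$, which lies in $\F_{\tG}$ for $\mu=0$.

For $\mu\neq0$ put $y'=t^{p-q}x+\mu y$. The quotient of the two blocks by the displayed submodule has dimension $p+q+2i+1$. It is generated by $x$ and $y'$, which are killed by $t^{p+i+1}$ and $t^{q+i}$. So it has type $(p+i+1,q+i)$, as it had before the move. Hence the flag lies in $\F_\Gamma$, and Lemma~\ref{lem-flags} applies.
\end{proof}

\begin{lem}\label{lem-two}
Let $F,F'$ be coordinate flags which differ in at most two strings, and whose functions (\ref{eq-count}) satisfy $h'\leq h$. Then exchange moves lead from the tableau of $F'$ to the tableau of $F$.
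\end{lem}

\begin{proof}
For the two strings $C,D$ of $F$ put $\pi(r)=\big|\,|C\cap[1,r]|-|D\cap[1,r]|\,\big|$, and define $\pi'$ likewise for $F'$. The sum of the two cardinalities is the same for $F$ and $F'$. By (\ref{eq-strings}), the paths $\pi,\pi'$ determine the tableaux, and $h'\leq h$ gives $\pi'\geq\pi$.

The two paths have the same end points. They move by $\pm1$ at those $r$ which lie in exactly one of the two strings, and we omit all other steps. Every nonnegative path of this kind comes from a pair of strings: put the up-steps in the first, the down-steps in the second, and the elements of $C\cap D$ in both. For this pair, turning a peak of height at least two into a valley is an exchange move.

If $\pi'\neq\pi$, choose, among the places where $\pi'>\pi$, one where $\pi'$ is largest. There $\pi'\geq\pi+2$, and this place is a peak of $\pi'$. Lower it and repeat.
\end{proof}

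\subsection{Chains of invariant curves}

Let the torus $\mathbb T=(k^*)^{w+1}$ act on $t^ex_j$ with weight $\chi_j+e\chi_0$. It rescales the operator $t$, so it acts on $\F$ and preserves each $\F_\Gamma$. Let $\lambda$ be the one-parameter subgroup which has weight $we+j$ on $t^ex_j$. These weights are distinct, so the fixed points of $\lambda$ and of $\mathbb T$ are the coordinate flags.

The space $t^eA$ is spanned by the vectors of $\lambda$-weight greater than $we$. The limit of $\lambda(z)F$ for $z\to0$ takes lowest weight terms, and hence preserves $\dim(A_r\cap t^eA)$. So this limit has the same tableau as $F$. This also holds over extension fields of $k$.

\begin{lem}\label{lem-chain}
Let $F\in\overline\F_\Gamma\setminus\F_\Gamma$ be a coordinate flag. Then there is a coordinate flag $F'\in\overline\F_\Gamma$ which differs from $F$ in at most two strings, satisfies $h'\leq h$, and has smaller $\lambda$-weight in the Pl\"ucker--Segre embedding of $\F$.
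\end{lem}

\begin{proof}
Choose a $k[[s]]$-point of $\F$ with generic point in $\F_\Gamma$ and closed point $F$. Write its coordinate vector as $y(s)=\sum_\mu y_\mu(s)$ according to $\lambda$-weights, where $y(0)$ represents $F$ and has weight $\mu_0$. Some $y_\mu$ with $\mu<\mu_0$ is nonzero. Otherwise the limit of the generic point would be $[y_{\mu_0}(s)]$; this is a coordinate flag and hence equals $F$, so that $F\in\F_\Gamma$.

Let $\xi>0$ be the minimum of $\val y_\mu/(\mu_0-\mu)$ over $\mu<\mu_0$. After adjoining a root of $s$, form the limit $y\in\overline\F_\Gamma$ of $\lambda(s^\xi)y(s)$ for $s\to0$. Its coordinate vector is $y(0)$ plus a nonzero sum of terms of lower $\lambda$-weight. So the $\mathbb T$-weight of $F$ is a vertex of the convex hull of the $\mathbb T$-weights occurring in $y$. Choose an edge at this vertex. A suitable one-parameter subgroup degenerates $y$ to the sum $y'\in\overline\F_\Gamma$ of its components on this edge.

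The limit of $\lambda(z)y'$ for $z\to\infty$ is $F$. Let $F'$ be the limit for $z\to0$. It has smaller weight than $F$, and the same tableau as $y'$. Semicontinuity of (\ref{eq-count}) gives $h'\leq h$.

The flag $y'$ is fixed by a subtorus $\mathbb T'$ of codimension one. Weights from two different blocks $i,j$ agree on $\mathbb T'$ only if the edge is parallel to $\chi_i-\chi_j+e\chi_0$ for some integer $e$. This happens for at most one pair $\{i,j\}$. Every other block is a sum of weight spaces of $\mathbb T'$, so it splits off from each member of the flag $y'$. Submodules of a single block are $\mathbb T$-stable. Hence $F$ and $F'$ agree in all strings other than $C_i$ and $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strip}]
Exchange moves give boundary relations by Proposition~\ref{prop-exchange}. Conversely, let $\Gamma\pb\tG$. The limit under $\lambda$ of a point in $\F_{\tG}\cap\overline\F_\Gamma$ is a coordinate flag in the same set. Starting from it, apply Lemma~\ref{lem-chain} repeatedly. As the weight decreases, we arrive at a coordinate flag in $\F_\Gamma$. By Lemma~\ref{lem-two}, exchange moves lead from $\Gamma$ to $\tG$.

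\smallskip
For the last assertion we use a result of Brualdi and Deaett \cite{bd}. There are $(0,1)$-matrices $M,M'$ with the same row and column sums and the following two properties. Each upper left submatrix of $M$ has at least the entry sum of the corresponding submatrix of $M'$. But $M'$ cannot be reached from $M$ by repeatedly replacing a submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Let the matrices have size $m\times w$. Put $n_j=(m+1)(w+1-j)$ and
$$C_j=\{1,\ldots,n_j\}\cup\{n_1+r: M_{rj}=1\}.$$
Let $\beta$ have one part $r$ for each occurrence of $r$ in a string, and obtain $\gamma$ by decreasing each part by one. The strings define a tableau $\Gamma_M$, whose type depends only on the row and column sums of $M$. The numbers $|C_j\cap[1,r]|$ weakly decrease with $j$, so the first property and (\ref{eq-strings}) give $\Gamma_M\ld\Gamma_{M'}$.

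The string decomposition of $\Gamma_M$ is unique. Indeed, row $r\leq n_1$ contains only entries $r$, which forces the initial segments $\{1,\ldots,n_j\}$. The remaining entries of the $j$-th string lie in $[n_j+1,n_j+m]$, and these intervals are disjoint.

Exchange moves only increase the function $h$. So a sequence of moves from $\Gamma_M$ to $\Gamma_{M'}$ cannot alter the first $n_1$ rows. Each move in it is then a replacement of submatrices as above, and therefore no such sequence exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} G.~D.~Appleby, T.~Whitehead, {\it Hives determined by pairs in the affine Grassmannian over discrete valuation rings}, arXiv:1810.01748.

\bibitem{bb} A.~Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem{bfr} T.~M.~Botta, A.~O.~Foster, R.~Rim\'anyi, {\it Geometric Bruhat order on $(0,1)$-matrices}, arXiv:2311.05531.

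\bibitem{bd} R.~A.~Brualdi, L.~Deaett, {\it More on the Bruhat order for $(0,1)$-matrices}, Linear Algebra Appl. {\bf 421} (2007), 219--232.

\bibitem{fg} V.~Fock, A.~Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES {\bf 103} (2006), 1--211.

\bibitem{gs} A.~Goncharov, L.~Shen, {\it Geometry of canonical bases and mirror symmetry}, Invent. Math. {\bf 202} (2015), 487--633.

\bibitem{kam} J.~Kamnitzer, {\it Hives and the fibres of the convolution morphism}, arXiv:0705.1698.

\bibitem{kk} M.~Kaniecki, J.~Kosakowska, {\it Box order and dominance order on standard Young tableaux}, arXiv:2311.04668.

\bibitem{klein} T.~Klein, {\it The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. {\bf 43} (1968), 280--284.

\bibitem{kt} A.~Knutson, T.~Tao, {\it The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

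\bibitem{ks-box} J.~Kosakowska, M.~Schmidmeier, {\it Box moves on Littlewood-Richardson tableaux and an application to invariant subspace varieties}, arXiv:1607.05640.

\bibitem{ks-boundary} J.~Kosakowska, M.~Schmidmeier, {\it The boundary of the irreducible components for invariant subspace varieties}, arXiv:1409.0174.

\bibitem{kst} J.~Kosakowska, M.~Schmidmeier, H.~Thomas, {\it Two partial orders for standard Young tableaux}, Electron. J. Combin. {\bf 26} (2019), P3.20.

\bibitem{speyer} D.~Speyer, {\it Horn's problem, Vinnikov curves and the hive cone}, arXiv:math/0311428.

\end{thebibliography}

\end{document}
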